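# Stable blowup for the five-dimensional Yang–Mills heat flow by a pinching estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Donninger and Schörkhuber that Weinkove's self-similar solution of the Yang–Mills heat flow on $\mathbb R^5\times SO(5)$ is stable under equivariant perturbations. A first-order quantity that vanishes on the Weinkove solutions satisfies a homogeneous parabolic equation, and one explicit barrier controls it up to the blowup time. No spectral theory is used. The convergence exponent improves from $1/150$ to $1/4$ in the Sobolev norms and to $49/100$ in $L^\infty$.

## 1. Introduction

The equivariant Yang–Mills heat flow on $\mathbb R^5\times SO(5)$ reduces to

$$u_t=\Delta u+f(u),\qquad f(u)=9u^2-3r^2u^3, \tag{1}$$

where $u(t,\cdot)$ is a radial function on $\mathbb R^7$ and $r=|x|$. Our $u$ is the negative of the unknown in [DS]. Weinkove [W] found the solutions

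$$W_T(t,r)=\frac1{ar^2+b(T-t)},\qquad a=\sqrt{3/8},\quad b=9-14a.$$

Note that $\frac25<b<a<\frac23$. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^7)$ and put $\|g\|_{\mathcal E}^2=\|\Delta g\|^2+\|\Delta^2g\|^2$. Up to a constant factor, $\|\Delta g\|$ and $\|\Delta^2 g\|$ are the norms $\|g\|_1$ and $\|g\|_2$ of [DS].

**Theorem.** *For every $T_0>0$ there are $\varepsilon_0,C>0$ with the following property. Let $u_0$ be a real radial Schwartz function with*

$$\varepsilon:=\|u_0-W_{T_0}(0)\|_{\mathcal E}\le\varepsilon_0 .$$

*Then there is $T$ with $|T-T_0|\le C\varepsilon$ such that (1) has a unique classical solution on $[0,T)$ with $u(0)=u_0$. It satisfies $u(t,0)\to\infty$ as $t\to T$, and for $0\le t<T$,*

$$\frac{\|\Delta^k(u-W_T)(t)\|}{\|\Delta^kW_T(t)\|}\le C\varepsilon\,(T-t)^{1/4}\qquad(k=1,2), \tag{2}$$

$$\frac{\|(u-W_T)(t)\|_{L^\infty}}{\|W_T(t)\|_{L^\infty}}\le C\varepsilon\,(T-t)^{49/100}. \tag{3}$$

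Here a classical solution is a continuous function on $[0,T)\times\mathbb R^7$ that is $C^{1,2}$ and solves (1) where $t,r>0$. No condition at infinity is needed for uniqueness. The solution we construct is smooth everywhere.

### Previous results

Donninger and Schörkhuber [DS, Theorem 1.1] proved this for $u_0\in C_c^\infty$, with right-hand sides $C(T-t)^{1/150}$ in (2) and (3). Their statement follows from ours by taking their constants to be $K=C$ and $\delta=C\varepsilon_0$. Their proof rests on the spectral analysis of a non-self-adjoint operator and on long resolvent estimates.

The simplest previous proof I know is due to Glogić and Schörkhuber [GS], building on [BDS]. It covers dimensions $5$ to $9$, with an unspecified positive exponent. It avoids the resolvent estimates, but it still needs:

- a spectral gap in a Gaussian $L^2$ space;
- a transfer of semigroup decay from that space to a Sobolev space;
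- a global fixed point argument for a modified equation;
- a selection of $T$ that removes the unstable mode.

Without symmetry, Kim and Lee [KL] proved stability of finite codimension, and Greilhuber and Wallauch [GW] proved mode stability in dimension five. Both works also use spectral methods.

### What is new

The proof below needs none of these four steps, and it does not use similarity coordinates. Put $s=r^2$. Every $W_T$ solves the Riccati equation $u_s+au^2=0$, so

$$Q=u_s+au^2$$

measures the distance from the whole family, with no reference to $T$. The key observation is that $Q$ satisfies an exact homogeneous parabolic equation (Lemma 2). The maximum principle then bounds $Q$ (Proposition 4), and the positivity of one quadratic polynomial takes the place of the spectral gap. Integrating in $s$ gives (3), and two energy inequalities give (2).

We use no result from the papers above. The rates are better than those of [DS], and the exponent in (2) is optimal for $k=1$ (Section 7). Like [DS], we treat only dimension five.

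The strategy is modelled on the pinching estimates of Hamilton [Ha] and Huisken [Hu]. First-order auxiliary functions for blowup problems go back to Friedman and McLeod [FM], and their link with explicit solutions to Galaktionov [G]. The linearization of $Q$ at $W_T$ is $v\mapsto W_T^2\,\partial_s(v/W_T^2)$. Up to weights, this is the first-order factor in the supersymmetric argument of [DS] and [GS], so Lemma 2 is a nonlinear counterpart of that factorization.

**Conventions.** By the scaling $u\mapsto\lambda^2u(\lambda^2t,\lambda x)$ we may take $T_0=1$. Constants implied by $\lesssim$ and $\simeq$ are absolute, and $\varepsilon_0$ is small in terms of them. We have $\varepsilon>0$, since $W_1(0)$ is not a Schwartz function.

## 2. Standard preliminaries

### Radial inequalities

Let $g$ be smooth and radial on $\mathbb R^7$, with $\nabla^jg=O(r^{-2-j})$ at infinity for all $j$. Integration by parts gives $\|\nabla^2g\|=\|\Delta g\|$, $\|\nabla^3g\|=\|\partial_r\Delta g\|$ and $\|\nabla^4g\|=\|\Delta^2g\|$. Define the pointwise quantities

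$$[g]_k=\sum_{j=0}^k r^j|\partial_r^jg|.$$

Iterating Hardy's inequality $\|r^{-i}h\|\le\frac2{7-2i}\|r^{1-i}\partial_rh\|$ for $i=1,2,3$, and using $|\partial_r\Delta g|\lesssim r^{-3}[g]_3$, we get

$$\|r^{-2}[g]_2\|\lesssim\|\nabla^2g\|,\qquad \|r^{-3}[g]_3\|\simeq\|\nabla^3g\|. \tag{4}$$

By Cauchy–Schwarz, $|\partial_r^{k-1}g(r)|\le\int_r^\infty|\partial_r^kg|\lesssim r^{-5/2}\|\nabla^kg\|$. Taking $k=2,4$ and integrating from infinity, we get

$$[g]_1\lesssim r^{-3/2}\|\nabla^2g\|,\qquad|\partial_rg|\lesssim r^{-1/2}\|\nabla^4g\|. \tag{5}$$

### Local theory

Let $N_k(g)=\sup\,(1+r)^k|g|$.

**Lemma 1.** *For radial Schwartz data, (1) has a radial solution $u\in C^\infty([0,T);\mathcal S)$ such that either $T=\infty$ or $N_1(u(t))\to\infty$ as $t\to T$. It is the only classical solution.*

*Proof.* The Gaussian kernel gives $N_k(e^{t\Delta}g)+t^{1/2}N_k(\nabla e^{t\Delta}g)\le C_kN_k(g)$ for bounded $t$. The map $f$ is Lipschitz on bounded sets for the norm $N_1$. So Picard iteration in Duhamel's formula gives a maximal solution with the stated alternative.

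On compact time intervals, $u$ solves a linear heat equation with the bounded potential $9u-3r^2u^2$. Hence every $N_k(u)$ is bounded there. Differentiating Duhamel's formula, with one derivative on the kernel, gives the same for all derivatives by induction.

For uniqueness we use a Keller–Osserman barrier, as in [B]. Let $\tilde u$ be another solution, and put $z=\tilde u-u$ and $p=\tilde u+u$. Then $z_t=\Delta z+cz$, where on a compact time interval

$$c=9p-\tfrac94r^2p^2-\tfrac34r^2z^2\le M-\tfrac34z^2$$

for some $M\ge9$. For $r\le1$ this holds by continuity, and for $r\ge1$ because $9p-\frac94p^2\le9$. On $0<r<R$, the function

$$Z=e^{Mt}\Big(\frac{5R}{R^2-r^2}+\frac1{Rr^5}\Big)$$

satisfies $Z_t-\Delta Z>MZ-\frac34Z^3$, because $\Delta r^{-5}=0$ and $\Delta(R^2-r^2)^{-1}\le14R^2(R^2-r^2)^{-3}$. It is infinite at $r=0$ and $r=R$. So $|z|$ cannot touch $Z$ at a first time, and $|z|<Z$. Let $R\to\infty$. ∎

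From now on $u$ is this solution and $T$ is its maximal time of existence.

## 3. The pinching quantity

The operator $\partial_s=(2r)^{-1}\partial_r$ preserves even Schwartz functions. Thus $u$ is smooth and rapidly decreasing as a function of $s=r^2\in[0,\infty)$, and (1) reads

$$u_t=4su_{ss}+14u_s+9u^2-3su^3 .$$

Let $H=\partial_t-4s\partial_s^2-18\partial_s$. It obeys the product rule $H(gh)=gHh+hHg-8sg_sh_s$.

**Lemma 2.** *The function $Q=u_s+au^2$ satisfies*

$$HQ=PQ,\qquad P=(18-8a)u-3su^2-8asQ .$$

*Proof.* The equation and its $s$-derivative give

$$Hu=-4u_s+9u^2-3su^3,\qquad Hu_s=18uu_s-3u^3-9su^2u_s .$$

Using the product rule and then $8a^2=3$, we find

$$\begin{aligned}HQ&=(18-8a)uu_s+(18a-3)u^3-s\,(8au_s^2+9u^2u_s+6au^4)\\&=(18-8a)uQ-s\,(8au_s+6u^2)\,Q .\end{aligned}$$

Finally, $8au_s+6u^2=8aQ+3u^2$. ∎

As long as $u(t,0)>0$, we compare $u$ with the Weinkove profile that has the same value at the origin:

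$$\mu(t)=\frac1{u(t,0)},\qquad w=\frac1{as+\mu(t)},\qquad\phi=u-w .$$

We will often use $w_s=-aw^2$, $sw\le1/a$ and $w\le1/\mu$. At $s=0$ the equation reads $u_t=14Q+bu^2$, so

$$\beta(t):=\mu'(t)+b=-14\mu^2Q(t,0). \tag{6}$$

**Lemma 3.** *If at some time $u(t,0)>0$ and $|Q|\le Ms^{-3/4}w^{3/4}$ for all $s>0$, then $|\phi|\lesssim Mw^{1/2}$.*

*Proof.* Let $u_\pm=\max(\pm u,0)$ and $y=u_+/w-1$. Then $y$ is locally Lipschitz, $y(0)=0$, and almost everywhere

$$y_s=\mathbf 1_{\{u>0\}}\,Q/w-au_+y .$$

Hence $|y|\le\int_0^s|Q|/w$. Also $u_s\le Q$ and $u\to0$ at infinity, so $u_-\le\int_s^\infty|Q|$. Therefore

$$|\phi|\le w\int_0^s\frac{|Q|}w+\int_s^\infty|Q| .$$

Since $w$ is decreasing, the first term is at most $4Ms^{1/4}w^{3/4}\lesssim Mw^{1/2}$. After shifting the variable of integration by $s$, the second is at most

$$M\int_0^\infty\xi^{-3/4}\big(a\xi+1/w(s)\big)^{-3/4}\,d\xi\simeq Mw(s)^{1/2}.\qquad∎$$

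## 4. The pinching estimate

Let $\sigma=1/100$. Our barrier is

$$B=m(t)\,\chi\,w^{3/2},\qquad m=A\varepsilon\,e^{200t^{1/4}}\mu^{-\sigma},\qquad\chi=1+(s+t)^{-3/4},$$

where $A$ is an absolute constant fixed below. The essential part is $\mu^{-\sigma}w^{3/2}$. The factor $\chi$ is needed because $\|\cdot\|_{\mathcal E}$ does not control $u_s$ at the origin at time zero. The exponential absorbs the errors caused by $\chi$.

**Proposition 4.** *For all $t\in[0,T)$ we have $u(t,0)>0$ and*

$$|\mu-b(1-t)|<b/2,\qquad\max_{s\ge0}|Q|/B<1. \tag{7}$$

*Proof.* **Step 1: the initial time.** Let $v_0=u_0-W_1(0)$. By (5), $|\partial_rv_0|\lesssim\varepsilon\min(r^{-1/2},r^{-5/2})$. Hence

$$|\partial_sv_0|\lesssim\varepsilon s^{-3/4}(1+s)^{-1},\qquad|v_0|\lesssim\varepsilon(1+s)^{-3/4}.$$

In particular $u_0(0)>0$ and $|\mu(0)-b|\lesssim\varepsilon$. Moreover,

$$|Q(0,s)|=|\partial_sv_0+2aW_1(0)v_0+av_0^2|\lesssim\varepsilon(1+s^{-3/4})(1+s)^{-3/2}.$$

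So we can fix $A$ such that (7) holds at $t=0$.

The function $1/\chi$ is continuous on $s,t\ge0$, and $Q$ decreases rapidly. So the maximum in (7) is attained and is continuous in $t$. Also, (7) forces $\mu<1$, so $u(t,0)$ cannot approach zero. Thus if the proposition is false, there is a first time $t_1\in(0,T)$ at which (7) fails. On $[0,t_1]$ we then have $u(t,0)>0$, and (7) holds with non-strict inequalities. We work on this interval.

**Step 2: consequences of (7).** The first inequality gives

$$t<3/2,\qquad\mu<1,\qquad\mu+at\ge b/2,\qquad m\lesssim\varepsilon\mu^{-\sigma}.$$

Since $(as+\mu)(s+t)\ge s(\mu+at)$, it follows that

$$\frac{sw}{s+t}\le\frac2b. \tag{8}$$

Hence $\chi\lesssim(sw)^{-3/4}$, and the second inequality of (7) gives $|Q|\lesssim ms^{-3/4}w^{3/4}$. By Lemma 3,

$$|\phi|+s|Q|\lesssim mw^{1/2}. \tag{9}$$

Let $P_0=(18-8a)w-3sw^2$. We have

$$P-P_0=(18-8a)\phi-3s(2w+\phi)\phi-8asQ,\qquad\phi_s=Q-a(2w+\phi)\phi .$$

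So (9) yields

$$|P-P_0|+s|\phi_s|\lesssim mw^{1/2}+m^2. \tag{10}$$

Next, (6) and $\chi(t,0)\lesssim t^{-3/4}$ give

$$|\beta|\lesssim\varepsilon t^{-3/4}\mu^{1/2-\sigma},\qquad\text{and so}\qquad|\mu-b(1-t)|\lesssim\varepsilon. \tag{11}$$

The first inequality of (7) is therefore still strict at $t_1$. Consequently $|Q|=B$ at some point $(t_1,s_1)$.

**Step 3: $B$ is a strict supersolution.** Direct differentiation gives

$$\frac{Hw^{3/2}}{w^{3/2}}=\big(27a-\tfrac32\mu'\big)w-15a^2sw^2 .$$

By the definitions of $a$ and $b$, we have $P_0=(20a+2b)w-8a^2sw^2$. Subtracting, and using $1-asw=\mu w$ and $\mu'=\beta-b$, we get

$$\frac{(H-P_0)w^{3/2}}{w^{3/2}}=7a\mu w^2-\tfrac b2w-\tfrac32\beta w .$$

For the factor $\chi$ we compute

$$H\chi=\tfrac34(s+t)^{-7/4}\Big(17-\frac{7s}{s+t}\Big)\ge0.$$

By (8), the cross term in the product rule is

$$-8s\,\frac{\chi_s}{\chi}\,\frac{(w^{3/2})_s}{w^{3/2}}=12asw\frac{\chi_s}\chi\ge-\frac{9asw}{s+t}\ge-\frac{18a}b\ge-30 .$$

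Finally, $m'/m=50t^{-3/4}+\sigma(b-\beta)/\mu$, and $49t^{-3/4}\ge30$. Adding these contributions and writing $X=\mu w\in(0,1]$, we obtain

$$\frac{(H-P)B}B\ \ge\ t^{-3/4}+\frac1\mu\Big(7aX^2-\frac b2X+\frac b{100}\Big)-\frac{2|\beta|}\mu-|P-P_0| .$$

The quadratic polynomial is at least $\frac b{100}-\frac{b^2}{112a}$, which is positive because $b<a$. By (10) and (11),

$$\frac{2|\beta|}\mu+|P-P_0|\lesssim\varepsilon t^{-3/4}\mu^{-1}\lesssim\varepsilon\big(t^{-3/4}+\mu^{-1}\big),$$

where the last step uses $\mu+t^{3/4}\gtrsim1$. So for small $\varepsilon_0$ we have $(H-P)B>0$ for $0<t\le t_1$ and $s\ge0$.

**Step 4: contradiction.** For one choice of sign, $Y=B\pm Q$ is nonnegative for $0<t\le t_1$ and vanishes at $(t_1,s_1)$. At that point $Y_t\le0$. If $s_1>0$, then $Y_s=0$ and $Y_{ss}\ge0$. If $s_1=0$, then $Y_s\ge0$ and $sY_{ss}=0$. In both cases $HY\le0$. But at the same point Lemma 2 and Step 3 give

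$$HY=(H-P)B+PY=(H-P)B>0 .\qquad∎$$

The estimates of Step 2 therefore hold on all of $[0,T)$.

## 5. Blowup and uniform convergence

By Step 2, $T\le3/2$. By (9), $|u|\lesssim w+mw^{1/2}$, so $N_1(u)\lesssim1/\mu$. Lemma 1 now forces $\mu\to0$, that is, $u(t,0)\to\infty$ as $t\to T$. Letting $t\to T$ in (11) gives $|T-1|\lesssim\varepsilon$.

Write $\tau=T-t$, $W=W_T$ and $v=u-W$. Since $\int_t^T\theta^{-3/4}\,d\theta\lesssim\tau$, (11) gives

$$|\mu(t)-b\tau|=\Big|\int_t^T\beta\Big|\lesssim\varepsilon\tau\sup_{[t,T)}\mu^{1/2-\sigma}.$$

This shows first that $\mu\simeq\tau$, and then that $|\mu-b\tau|\lesssim\varepsilon\tau^{3/2-\sigma}$. In particular $w\simeq W$. From $w-W=(b\tau-\mu)wW$ we get

$$[w-W]_1\lesssim\varepsilon\tau^{3/2-\sigma}W^2\lesssim\varepsilon\tau^{-\sigma}W^{1/2}.$$

Now $v=\phi+(w-W)$ and $r\partial_r=2s\partial_s$. Also $W\gtrsim1$ for $r\le1$. So (9) and (10) give

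$$|v|\lesssim\varepsilon\tau^{-\sigma}W^{1/2}\quad\text{for all }r,\qquad[v]_1\lesssim\varepsilon\tau^{-2\sigma}W^{1/2}\quad\text{for }r\le1. \tag{12}$$

Since $\|W\|_{L^\infty}=1/(b\tau)$, the first bound proves (3).

## 6. Convergence in the Sobolev norms

The difference $v$ solves $v_t=\Delta v+G$, where

$$G=f(u)-f(W)=(18W-9r^2W^2)\,v+9(1-r^2W)\,v^2-3r^2v^3 .$$

At infinity, $\nabla^jv=O(r^{-2-j})$ and $\nabla^jG=O(r^{-4-j})$, locally uniformly in $t\in[0,T)$. So (4) and (5) apply, and integration by parts gives the usual energy inequalities

$$\frac d{dt}\|\nabla^kv\|^2+\|\nabla^{k+1}v\|^2\le\|\nabla^{k-1}G\|^2\qquad(k=2,4). \tag{13}$$

When at most three derivatives fall on a product, at most one factor receives more than one. Since $[W]_3\lesssim W$ and $r^2W\lesssim1$, the Leibniz rule gives

$$[G]_k\lesssim\Theta\,[v]_k\quad(k=1,3),\qquad\Theta:=W+[v]_1+r^2[v]_1^2 . \tag{14}$$

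**Two derivatives.** Let $E=\|\nabla^2v\|^2$. We have $\|v(0)\|_{\mathcal E}\lesssim\varepsilon+|T-1|\lesssim\varepsilon$. As long as $E\le1$, (12) and (5) give

$$\Theta\lesssim W+\tau^{-4\sigma}\quad(r\le1),\qquad\Theta\lesssim r^{-1}\quad(r\ge1). \tag{15}$$

By (14), $|\nabla G|\lesssim r^{-1}\Theta[v]_1$. For $r\le1$ we use $\Theta\lesssim\tau^{-4\sigma}W$ and (12). For $r\ge1$ we use (4). This gives

$$E'\le\|\nabla G\|^2\lesssim\varepsilon^2\tau^{-12\sigma}\int_0^\infty W^3r^4\,dr+\|r^{-2}[v]_1\|^2\lesssim\varepsilon^2\tau^{-1/2-12\sigma}+E .$$

Since $\frac12+12\sigma<1$, Grönwall's inequality gives $E\lesssim\varepsilon^2$. So $E$ never reaches $1$, and on all of $[0,T)$ we have (15) and

$$\|\Delta v\|\lesssim\varepsilon. \tag{16}$$

**Four derivatives.** By (15), $\Theta\lesssim1/\tau$ everywhere. So (4), (14) and interpolation give

$$\|\nabla^3G\|^2\lesssim\tau^{-2}\|\nabla^3v\|^2\le\tau^{-2}\|\nabla^2v\|^{4/3}\|\nabla^5v\|^{2/3}.$$

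By Young's inequality, (13) and (16), we get $\frac d{dt}\|\nabla^4v\|^2\lesssim\varepsilon^2\tau^{-3}$. Hence

$$\|\Delta^2v\|\lesssim\varepsilon\tau^{-1}. \tag{17}$$

By scaling, $\|\Delta W\|=c_1\tau^{-1/4}$ and $\|\Delta^2W\|=c_2\tau^{-5/4}$ with $c_1,c_2>0$. So (16) and (17) are exactly (2). This completes the proof of the theorem. ∎

## 7. Two complements

**The exponent in (2) is optimal for $k=1$.** By (5) and (16), $u$ is bounded on $r\ge1$ uniformly in $t<T$. There $u_t=\Delta u+cu$ with $c=9u-3r^2u^2\le M$. Comparison with a multiple of $e^{Mt}r^{-5}$ gives $|u|\le C(u_0)r^{-5}$ for $r\ge1$. Since $W\simeq r^{-2}$ there, $|v|$ is bounded below at some fixed large radius, uniformly in $t$. By (5), $\inf_{t<T}\|\Delta v(t)\|>0$. So the exponent $1/4$ cannot be improved for any admissible $u_0$.

**Rough data.** The paper [DS] also treats data in the completion $\mathcal H$ of the radial test functions under $\|\cdot\|_{\mathcal E}$. Our estimates are uniform, so they extend to real $u_0\in\mathcal H$ with $\varepsilon<\varepsilon_0$.

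Indeed, approximate $u_0$ in $\mathcal H$ by test functions, and pass to a subsequence along which the blowup times converge to some $T$. By (5) the data converge in the norm $N_1$. The solutions are uniformly bounded in $N_1$ on compact subintervals of $[0,T)$. By Grönwall's inequality they converge there to a solution of Duhamel's formula, which is smooth for $t>0$ and unique by the argument of Lemma 1. The bounds (2) and (3) pass to the limit, as do the locally uniform bounds on $\|\nabla G\|$ and $\|\nabla^3G\|$. The latter bounds and Duhamel's formula give $u\in C([0,T);\mathcal H)$.

## References

[B] H. Brezis, *Semilinear equations in $\mathbb R^N$ without condition at infinity*, Appl. Math. Optim. 12 (1984).

[BDS] P. Biernat, R. Donninger, B. Schörkhuber, *Stable self-similar blowup in the supercritical heat flow of harmonic maps*, Calc. Var. PDE 56 (2017), no. 171.

[DS] R. Donninger, B. Schörkhuber, *Stable blowup for the supercritical Yang–Mills heat flow*, J. Differential Geom. 113 (2019); arXiv:1604.07737.

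[FM] A. Friedman, B. McLeod, *Blow-up of positive solutions of semilinear heat equations*, Indiana Univ. Math. J. 34 (1985).

[G] V. A. Galaktionov, *Quasilinear heat equations with first-order sign-invariants and new explicit solutions*, Nonlinear Anal. 23 (1994).

[GS] I. Glogić, B. Schörkhuber, *Nonlinear stability of homothetically shrinking Yang–Mills solitons in the equivariant case*, Comm. Partial Differential Equations 45 (2020); arXiv:1910.03306.

[GW] J. E. Greilhuber, D. Wallauch, *On the mode stability of a self-similar blow-up of Yang–Mills heat flow in five dimensions*, arXiv:2611.28320.

[Ha] R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982).

[Hu] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).

[KL] J. Kim, S. Lee, *Type-I blowup solutions for Yang–Mills flow*, arXiv:2411.19293.

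[W] B. Weinkove, *Singularity formation in the Yang–Mills flow*, Calc. Var. PDE 19 (2004); arXiv:math/0210128.
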